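\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathring{R}}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\title[A Short Proof of Focal Rigidity]{A Short Proof of Focal Rigidity for
Ricci Shrinkers of Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Consider a complete connected solution $(M^n,g,f)$ of
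\[
 \Ric+\nabla^2f=\frac12g
\]
whose scalar curvature is constant. Li, Li, Ou, Qu, Wu and Zhou showed that
$M$ is rigid when the minimum set of $f$ is totally geodesic. We give a short
proof of their theorem, valid in all dimensions and codimensions at once. It
rests on one divergence identity for the difference between $2\nabla^2f$ and
its spectral projection.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a shrinking
gradient Ricci soliton, or \emph{shrinker}, if it can be scaled so that
\begin{equation}\label{eq:soliton}
 \Ric+\nabla^2f=\frac12g.
\end{equation}
We write $R$ for the scalar curvature. Shrinkers evolve self-similarly under
Hamilton's Ricci flow~\cite{Hamilton} and serve as models for its
singularities.

The simplest ones are the products $N^k\times\R^m$, where
$\Ric_N=\frac12g_N$ and $f(x,y)=|y|^2/4$. In the terminology of
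Petersen--Wylie~\cite{PetersenWylie}, these products and their quotients are
the \emph{rigid} shrinkers; $k=0$ and $m=0$ are permitted. They have
$R\equiv k/2$, and it is expected that no other shrinker has constant scalar
curvature; see~\cite{ChengZhou}.

\begin{conjecture}[Cao]\label{conj:cao}
Every complete shrinker of constant scalar curvature is rigid.
\end{conjecture}

Petersen--Wylie~\cite{PetersenWylie} obtained this conclusion for radially
flat shrinkers, and
Fern\'andez-L\'opez--Garc\'ia-R\'io~\cite{FernandezLopezGarciaRio} obtained it
when the Ricci tensor has constant rank. Dimension four was completed by
Cheng--Zhou~\cite{ChengZhou}. Dimension five is treated by
Li--Ou--Qu--Wu~\cite{LiOuQuWu} for $R=3/2$ and by Hor\'acio~\cite{Horacio} in
general. For the K\"ahler case see Hor\'acio--Li--Ou--Wu--Zhou~\cite{HLOWZ}.

When $R$ is constant, $f$ can be translated so that $|\nabla f|^2=f$. Its
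minimum set $M_-=f^{-1}(0)$ is then a smooth submanifold~\cite{Wang}, called
the \emph{focal set}. The purpose of this paper is to give a short proof of
the following result of Li--Li--Ou--Qu--Wu--Zhou
\cite[Theorem~1.2 and Corollary~1.1]{LLOQWZ}, which reduces
Conjecture~\ref{conj:cao} to a question about $M_-$.

\begin{theorem}[Focal rigidity]\label{thm:main}
Let $(M^n,g,f)$ be a complete connected solution of \eqref{eq:soliton} with
$R$ constant and $|\nabla f|^2=f$. Suppose that $M_-=f^{-1}(0)$ is totally
geodesic. Then $M$ is rigid. More precisely, $k=2R$ is an integer, and the
universal cover is
\begin{equation}\label{eq:splitting}
 (\widetilde M,\widetilde g)\cong(N^k,g_N)\times\R^{n-k},
 \qquad \Ric_{g_N}=\frac12g_N,
\end{equation}
with $N$ compact and simply connected.
\end{theorem}

Hor\'acio~\cite{Horacio} showed that $M_-$ is always totally geodesic when
$k=2$ or $3$. He also gave another proof of Theorem~\ref{thm:main} for
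$(n,k)=(5,2)$, through the Chern--Gauss--Bonnet formula on the level sets of
$f$. For general $n$ and $k$, the only earlier proof we know is that
of~\cite{LLOQWZ}.

We keep the outline of~\cite{LLOQWZ}: compare $P=g-2\Ric$ with a projection,
show that the difference cannot have a lowest Taylor term along $M_-$, and
conclude by analyticity. The work lies in the middle step. In~\cite{LLOQWZ}
the projection is built from the fibers of the normal exponential map. That
choice leads to evolution equations for the vertical and horizontal metrics,
an exact volume law, a formula for the scalar curvature of the normal spheres,
the second variation of the Einstein--Hilbert functional, and a weighted form
of Walczak's formula~\cite{Walczak} on the level sets.

We use instead the \emph{spectral} projection $\Pi$ of $P$. The defect
$E=P-\Pi$ is then orthogonal to every first derivative of $\Pi$. As a result,
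the computations just listed can be replaced by one pointwise identity. It
provides, near $M_-$, an explicit vector field $Y$ with
\[
 \Delta_f|E|^2+2\dv Y\le|\nabla E|^2+C|E|^2,
 \qquad 2\langle Y,\nabla r\rangle=-\frac{|E|^2}{r},
\]
where $r=\dist(M_-,\cdot)$ and $\Delta_f=\Delta-\nabla_{\nabla f}$. If $E$
vanishes to finite order $d$ along $M_-$, integration over a thin tube gives
\[
 2d-1\le d.
\]
Total geodesy gives $d\ge2$, a contradiction. The argument needs neither
global normal coordinates nor the earlier classifications for
$k\in\{0,1,n-1\}$.

Section~\ref{sec:preliminaries} states the published results that we use.
Section~\ref{sec:defect} introduces the spectral defect, and
Section~\ref{sec:identity} proves the divergence identity. We integrate it in
Section~\ref{sec:vanishing} and deduce Theorem~\ref{thm:main} in
Section~\ref{sec:splitting}.

\section{Preliminaries}\label{sec:preliminaries}

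This section fixes notation and lists the facts about solitons that are quoted
without proof.

Symmetric two-tensors are identified with self-adjoint endomorphisms, and
$\langle h,h'\rangle=\tr(hh')$. Indices refer to an orthonormal frame and are
summed when repeated. We set
$\Rm(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$ and
\[
 (\Rc h)(V,W)=\langle\Rm(e_a,V)W,e_b\rangle h_{ab}.
\]
The operator $\Rc$ is self-adjoint on symmetric two-tensors, $\Rc g=\Ric$, and
the Ricci identity gives
\begin{equation}\label{eq:commutation}
 \nabla_c\nabla_ah_{bc}-\nabla_a\nabla_ch_{bc}
 =\Ric_{ac}h_{cb}-(\Rc h)_{ab}.
\end{equation}

\begin{lemma}[Known facts]\label{lem:known}
Let $(M,g,f)$ be a complete connected solution of \eqref{eq:soliton}.
\begin{enumerate}
\item[(i)] The function $R+|\nabla f|^2-f$ is constant,
$\nabla R=2\Ric(\nabla f)$, and $\Delta_f\Ric=\Ric-2\Rc\Ric$; see
\cite{EminentiLaNaveMantegazza,PetersenWylie}.
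\item[(ii)] The sublevel sets of $f$ are compact \cite{CaoZhou}.
\item[(iii)] Geodesic normal coordinates form a real-analytic atlas in which
$g$ is real analytic \cite{Kotschwar}.
\item[(iv)] If $R$ is constant and $\Rm(\cdot,\nabla f)\nabla f=0$, then $M$
is rigid \cite[Theorem~1.2]{PetersenWylie}.
\end{enumerate}
\end{lemma}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. Put
\[
 m=n-2R,\qquad r=2\sqrt f,\qquad X=2\nabla f,\qquad P=2\nabla^2f=g-2\Ric.
\]

\begin{lemma}[Identities for $P$]\label{lem:P}
On $M$ one has
\begin{equation}\label{eq:P}
 \nabla X=P,\qquad PX=X,\qquad \Delta_fP=-2\Rc P,\qquad \tr P=|P|^2=m.
\end{equation}
\end{lemma}

\begin{proof}
The relations $\nabla X=P$ and $\tr P=m$ hold by definition. By
Lemma~\ref{lem:known}(i), $\Ric(X)=0$ and
$\Delta_fP=-2\Ric+4\Rc\Ric=-2\Rc P$. The trace of the last equation is
$0=-2\langle\Ric,P\rangle=|P|^2-\tr P$.
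\end{proof}

\section{The focal set and the spectral defect}\label{sec:defect}

We first show that $P$ agrees with a projection to first order along $M_-$.
Total geodesy is used only in the following lemma. Its conclusions are known
(see \cite[Theorem~2.2]{ChengZhou} and \cite[Section~5]{LLOQWZ}), and we give
a direct proof.

\begin{lemma}[The first jet of $P$]\label{lem:focal}
The set $M_-$ is nonempty and compact, and $r=\dist(M_-,\cdot)$. At each
$x\in M_-$, the endomorphism $P$ is the orthogonal projection onto the normal
space $\nu_xM_-$, and $\nabla P=0$. In particular, $M_-$ has codimension $m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:known}(ii), $M_-$ is compact and $f$ attains a minimum, at
which $f=|\nabla f|^2=0$. Outside $M_-$ we have $|\nabla r|=1$, so
$r\le\dist(M_-,\cdot)$. The integral curve of $-\nabla r$ starting at
$y\notin M_-$ has length $r(y)$ and converges to a point of $M_-$. This gives
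the reverse inequality.

Take geodesic normal coordinates $z$ centered at $x\in M_-$. Near the origin,
the totally geodesic submanifold $M_-$ is the linear subspace $T_xM_-$. Let
$z^\perp$ be the component of $z$ orthogonal to it. A shortest curve from $z$
to $M_-$, for either $g$ or the Euclidean metric, stays in the ball of radius
$2|z|$, where $g_{ab}=\delta_{ab}+O(|z|^2)$. Hence
$r=|z^\perp|(1+O(|z|^2))$, and the smooth function $2f=r^2/2$ has the Taylor
expansion
\[
 2f=\frac12|z^\perp|^2+O(|z|^4).
\]
Both $df$ and the Christoffel symbols are $O(|z|)$. The matrix of
$P=\nabla^2(2f)$ is therefore that of $z\mapsto z^\perp$, up to an error
$O(|z|^2)$. This proves the assertions about $P$ and $\nabla P$ at $x$. The
codimension is $\tr P=m$.
\end{proof}

Thus $m$ is an integer with $0\le m\le n$. If $m=0$, then $M_-$ is open and
closed, so $f\equiv0$ and $\Ric=\frac12g$. Theorem~\ref{thm:main} then follows
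from the Bonnet--Myers theorem. We assume henceforth that $m\ge1$.

Let $U$ be the open set where $P$ has $m$ eigenvalues in $(\frac34,\frac54)$
and $n-m$ eigenvalues in $(-\frac14,\frac14)$. It contains $M_-$. On $U$
define the smooth symmetric tensors
\begin{equation}\label{eq:defect}
 \Pi=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta\Id-P)^{-1}\,d\zeta,
 \qquad E=P-\Pi.
\end{equation}
Here $\Pi$ is the orthogonal projection, of rank $m$, onto the sum of the
eigenspaces with eigenvalue near $1$. By \eqref{eq:defect}, $\nabla\Pi$
vanishes wherever $\nabla P$ does. Lemma~\ref{lem:focal} therefore gives
\begin{equation}\label{eq:first-jet}
 E=0\quad\text{and}\quad\nabla E=0\qquad\text{on }M_-.
\end{equation}

\begin{lemma}[Algebra of the defect]\label{lem:algebra}
For every vector $V$ tangent to $U$, the endomorphism $\nabla_V\Pi$ maps
$\im\Pi$ into $\ker\Pi$ and $\ker\Pi$ into $\im\Pi$. Moreover,
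\begin{gather}
 \langle\nabla_V\Pi,E\rangle=0,\label{eq:orthogonal}\\
 \Pi X=X,\qquad(\nabla_V\Pi)X=(\Id-\Pi)PV,\label{eq:radial}\\
 \tr\bigl((\Id-\Pi)P\bigr)=2\langle\Ric,\Pi\rangle=\frac12|E|^2.
 \label{eq:square}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $\Pi^2=\Pi$ gives $(\nabla_V\Pi)\Pi=(\Id-\Pi)\nabla_V\Pi$,
which is the first assertion. Since $E$ preserves both $\im\Pi$ and $\ker\Pi$,
\eqref{eq:orthogonal} follows. Next, $PX=X$ implies $\Pi X=X$, and
differentiating this with $\nabla X=P$ gives \eqref{eq:radial}. Finally,
$\tr P=|P|^2=\tr\Pi=|\Pi|^2=m$ and $2\Ric=g-P$, so each expression in
\eqref{eq:square} equals $m-\langle P,\Pi\rangle$.
\end{proof}

\begin{remark}
Formula \eqref{eq:square} is the analogue for $\Pi$ of the square identity
in~\cite[Lemma~4.1]{LLOQWZ}; the gain from the spectral choice is
\eqref{eq:orthogonal}. By \eqref{eq:square}, $\frac14|E|^2$ is the sum of the
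$m$ smallest Ricci eigenvalues. The weighted Laplacian of such a sum has been
used before in this problem; see, for instance, \cite{WangWu}.
\end{remark}

\section{A pointwise divergence identity}\label{sec:identity}

We compute two divergences on $U$. Both contain the curvature term
$\langle\Rc\Pi,\Pi\rangle$, over which we have no control, and it cancels when
they are combined.

Define a vector field $Y$ and a function $\Theta$ by
\begin{equation}\label{eq:Y}
 Y_c=\Pi_{ab}\nabla_a\Pi_{bc}-\Pi_{cb}\nabla_a\Pi_{ab},
 \qquad
 \Theta=|\nabla\Pi|^2-2\nabla_c\Pi_{ab}\nabla_a\Pi_{cb}.
\end{equation}

\begin{lemma}[A sum of squares]\label{lem:theta}
One has $\Theta\ge0$. At a point where $\Theta=0$, one has
$(\nabla_V\Pi)W=(\nabla_W\Pi)V$ for all $V,W\in\im\Pi$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis adapted to $\im\Pi\oplus\ker\Pi$, and write
$a\sim c$ when $e_a$ and $e_c$ lie in the same summand. By
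Lemma~\ref{lem:algebra}, $\nabla_c\Pi_{ab}=0$ when $a\sim b$. Hence an
individual product $\nabla_c\Pi_{ab}\nabla_a\Pi_{cb}$ can be nonzero only if
$a\sim c$. Also, the nonzero components of $\nabla\Pi$ occur in pairs
$\nabla_c\Pi_{ab}=\nabla_c\Pi_{ba}$, for which exactly one of $a\sim c$ and
$b\sim c$ holds. The components with $a\sim c$ thus account for half of
$|\nabla\Pi|^2$. It follows that
\[
 \Theta=\sum_{a\sim c}\sum_b
 \bigl(\nabla_c\Pi_{ab}-\nabla_a\Pi_{cb}\bigr)^2,
\]
where the first sum runs over ordered pairs. Both assertions follow.
\end{proof}

\begin{proposition}[Divergence identity]\label{prop:identity}
On $U$,
\begin{equation}\label{eq:identity}
\begin{aligned}
 \Delta_f|E|^2+2\dv Y
 ={}&|\nabla E|^2-2\langle\Rc E,E\rangle+\frac12|E|^2\\
 &-\Theta-2|\dv\Pi|^2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:flux}
 2\langle Y,X\rangle=-|E|^2.
\end{equation}
\end{proposition}

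\begin{proof}
By \eqref{eq:orthogonal} and the constancy of $|P|$,
\[
 \nabla_c|E|^2=2\langle\nabla_cP,E\rangle
 =\langle\nabla_cP,2E-P\rangle=\langle\nabla_cP,E-\Pi\rangle.
\]
Differentiating again and using $\Delta_fP=-2\Rc P$, we find
\[
 \Delta_f|E|^2=\langle\nabla P,\nabla E-\nabla\Pi\rangle
 -2\langle\Rc P,E-\Pi\rangle.
\]
Since $P=E+\Pi$, the cross terms cancel:
\begin{equation}\label{eq:first-divergence}
 \Delta_f|E|^2=|\nabla E|^2-|\nabla\Pi|^2
 -2\langle\Rc E,E\rangle+2\langle\Rc\Pi,\Pi\rangle.
\end{equation}
On the other hand, the definition of $Y$ gives
\[
 \dv Y=\nabla_c\Pi_{ab}\nabla_a\Pi_{cb}-|\dv\Pi|^2
 +\Pi_{ab}\bigl(\nabla_c\nabla_a\Pi_{bc}-\nabla_a\nabla_c\Pi_{bc}\bigr).
\]
By \eqref{eq:commutation} and $\Pi^2=\Pi$, the last term is
$\langle\Ric,\Pi\rangle-\langle\Rc\Pi,\Pi\rangle$. With \eqref{eq:square} and
the definition of $\Theta$, this becomes
\begin{equation}\label{eq:second-divergence}
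 2\dv Y=|\nabla\Pi|^2-\Theta-2|\dv\Pi|^2+\frac12|E|^2
 -2\langle\Rc\Pi,\Pi\rangle.
\end{equation}
The sum of \eqref{eq:first-divergence} and \eqref{eq:second-divergence} is
\eqref{eq:identity}.

For \eqref{eq:flux}, put $Q=(\Id-\Pi)P$. Then \eqref{eq:radial} reads
$\Pi_{bc}X_c=X_b$ and $(\nabla_a\Pi_{bc})X_c=Q_{ba}$. Since $\Pi Q=0$,
\eqref{eq:square} gives
\[
 \langle Y,X\rangle=\tr(\Pi Q)-\tr Q=-\frac12|E|^2.\qedhere
\]
\end{proof}

\begin{remark}
The field $Y$ is the sum of the mean curvature vectors of $\im\Pi$ and
$\ker\Pi$, and \eqref{eq:second-divergence} is a form of Walczak's
formula~\cite{Walczak} for these distributions. When $E\equiv0$, the index
count in Lemma~\ref{lem:theta} and the conclusion $\Theta=0$ appear
in~\cite[Lemma~5.2]{HLOWZ}.
\end{remark}

\section{Vanishing of the defect to infinite order}\label{sec:vanishing}

We now integrate \eqref{eq:identity} over a thin tube around $M_-$ and compare
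the leading terms. As in~\cite{LLOQWZ}, the gradient of a polynomial is
controlled by its degree.

\begin{lemma}[Homogeneous polynomials]\label{lem:polynomial}
Let $B$ be the unit ball of $\R^m$, and let $q$ be a homogeneous polynomial of
degree $d\ge1$ on $\R^m$ with values in a Euclidean space. Then its derivative
$Dq$ satisfies
\[
 \int_B|Dq|^2\le d\int_{\partial B}|q|^2.
\]
\end{lemma}

\begin{proof}
For $m\ge2$, each component of $q|_{\partial B}$ is a sum of spherical
harmonics of degrees $\ell\le d$, whose eigenvalues are $\ell(\ell+m-2)$.
Therefore
\[
 \int_{\partial B}|\nabla^{\partial B}q|^2
 \le d(d+m-2)\int_{\partial B}|q|^2.
\]
This also holds for $m=1$, where the left side is zero. The radial derivative
of $q$ on $\partial B$ is $d\cdot q$, so
$\int_{\partial B}|Dq|^2\le d(2d+m-2)\int_{\partial B}|q|^2$. Finally,
$|Dq|^2$ is homogeneous of degree $2d-2$, so
$\int_{\partial B}|Dq|^2=(2d+m-2)\int_B|Dq|^2$.
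\end{proof}

\begin{proposition}[Infinite-order vanishing]\label{prop:vanishing}
For every $j\ge0$, $\nabla^jE=0$ on $M_-$.
\end{proposition}

\begin{proof}
Suppose not, and let $d$ be the least integer such that $\nabla^dE$ is nonzero
at some point of $M_-$. By \eqref{eq:first-jet}, $d\ge2$.

At $x\in M_-$ all derivatives of $E$ of order less than $d$ vanish. Hence
$(\nabla^dE)_x$ is given by the $d$-th partial derivatives in any chart, and
is symmetric in its $d$ differentiation slots. It vanishes if one of these
slots is tangent to $M_-$, because $\nabla^{d-1}E=0$ along $M_-$. It is
therefore determined by the homogeneous polynomial
\[
 q_x(\xi)=\frac1{d!}(\nabla^d_{\xi,\dots,\xi}E)_x,\qquad \xi\in\nu_xM_-,
\]
which takes values in the symmetric endomorphisms of $T_xM$. Let $B_x$ be the
unit ball of $\nu_xM_-$, and set
\[
 I=\int_{M_-}\int_{\partial B_x}|q_x|^2,\qquad
 J=\int_{M_-}\int_{B_x}|Dq_x|^2.
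\]
Then $I>0$ by the choice of $d$, and $J\le d\cdot I$ by
Lemma~\ref{lem:polynomial}.

Identify tangent spaces by parallel transport along normal geodesics. At the
point $\exp_x\xi$, with $\xi\in\nu_xM_-$ small, we have $r=|\xi|$, and
$X=r\nabla r$ corresponds to $\xi$. Taylor's formula along the geodesic gives
\[
 E=q_x(\xi)+O(r^{d+1}),\qquad
 \nabla_vE=\frac{(\nabla^d_{\xi,\dots,\xi,v}E)_x}{(d-1)!}+O(r^d)
\]
for unit $v\in T_xM$. The errors are uniform because $M_-$ is compact. The
leading term of $\nabla_vE$ is zero for tangent $v$ and is $D_vq_x(\xi)$ for
normal $v$. Consequently,
\begin{equation}\label{eq:expansions}
\begin{aligned}
 |E|^2&=|q_x(\xi)|^2+O(r^{2d+1}),\\
 X(|E|^2)&=2d\,|q_x(\xi)|^2+O(r^{2d+1}),\\
 |\nabla E|^2&=|Dq_x(\xi)|^2+O(r^{2d-1}).
\end{aligned}
\end{equation}

The curvature is bounded near $M_-$, and
$\Delta|E|^2-\Delta_f|E|^2=\frac12X(|E|^2)=O(r^{2d})$. Since $\Theta\ge0$,
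identity \eqref{eq:identity} yields, near $M_-$,
\[
 \dv\bigl(\nabla|E|^2+2Y\bigr)\le|\nabla E|^2+Cr^{2d}.
\]
For small $t>0$, integrate this over the compact tube $\{r\le t\}\subset U$,
whose outer unit normal is $X/t$. By \eqref{eq:flux},
\begin{equation}\label{eq:tube}
 \frac1t\int_{\{r=t\}}\bigl(X(|E|^2)-|E|^2\bigr)
 \le\int_{\{r\le t\}}\bigl(|\nabla E|^2+Cr^{2d}\bigr).
\end{equation}
In the variables $(x,\xi)$, the volume element is $(1+O(r))\,d\xi\,dV_{M_-}$.
Since $|\nabla r|=1$, the area element of $\{r=t\}$ is
$(1+O(t))\,t^{m-1}d\theta\,dV_{M_-}$, where $d\theta$ is the measure on
$\partial B_x$. Insert \eqref{eq:expansions} into \eqref{eq:tube}, divide by
$t^{2d+m-2}$, and let $t\downarrow0$. The result is
\[
 (2d-1)\,I\le J\le d\cdot I.
\]
As $I>0$, this forces $d\le1$, contradicting $d\ge2$.
\end{proof}

\section{Radial flatness and global splitting}\label{sec:splitting}

It remains to pass from $M_-$ to all of $M$. We continue $P^2-P$ analytically,
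as in~\cite{LLOQWZ}. The divergence identity then gives radial flatness by the
argument of~\cite[Proposition~5.4]{HLOWZ}, which we include.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $m=0$ was settled in Section~\ref{sec:defect}, so let $m\ge1$. On
$U$,
\[
 P^2-P=\Pi E+E\Pi+E^2-E.
\]
By Proposition~\ref{prop:vanishing}, this tensor vanishes to infinite order on
the nonempty set $M_-$. Since $P=g-2\Ric$ is real analytic by
Lemma~\ref{lem:known}(iii) and $M$ is connected, $P^2=P$ everywhere. As
$\tr P=m$, it follows that $U=M$, $\Pi=P$ and $E=0$.

The contracted Bianchi identity gives $\dv\Pi=-\nabla R=0$. Taking the
divergence of $\Pi^2=\Pi$ then gives $\Pi_{ab}\nabla_a\Pi_{bc}=0$. Thus $Y=0$,
and \eqref{eq:identity} reduces to $\Theta=0$.

By \eqref{eq:radial}, $X\in\im P$ and $(\nabla_VP)X=0$ for every $V$.
Lemma~\ref{lem:theta} now shows that $\nabla_XP$ vanishes on $\im P$. Being
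self-adjoint, $\nabla_XP$ takes values in $\ker P$. It also maps $\ker P$ into
$\im P$, by Lemma~\ref{lem:algebra}. Hence $\nabla_XP=0$, and
\[
 \Rm(V,X)X=(\nabla_VP)X-(\nabla_XP)V=0
\]
for every $V$. By Lemma~\ref{lem:known}(iv), $M$ is rigid. Its universal cover
is therefore the product of a Euclidean space and a complete simply connected
manifold $N$ with $\Ric_{g_N}=\frac12g_N$. Comparing scalar curvatures gives
$\dim N=2R=k$, and $N$ is compact by the Bonnet--Myers theorem. This proves
\eqref{eq:splitting}.
\end{proof}

\end{document}
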